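\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\cg}{\mathfrak{g}}
\newcommand{\cm}{\mathfrak{m}}
\newcommand{\cs}{\mathfrak{s}}
\newcommand{\cd}{\mathfrak{d}}
\newcommand{\cq}{\mathfrak{q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ad}{{\rm ad}}
\def\lrbicross{{\blacktriangleright\!\!\!\triangleleft}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\parskip 4pt
\parindent 8pt

\begin{center}
{\Large \bf Semidual $r$-matrices via a change of basis}

\vspace{0.4cm}

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give a short, self-contained proof of the theorem of Osei and Schroers on classical $r$-matrices for the semiduals of complexified Lie algebras. The brackets of the original Lie algebra and the Lie bialgebra structure of its semidual are components of the same alternating trilinear form, and the $r$-matrix describes a change of basis. Expanding the form gives both the co-boundary property and the equivalence of the factorisation condition with the modified classical Yang-Baxter equation, without computing any structure constants. The argument also shows that the semidual of an arbitrary finite-dimensional double cross sum is co-boundary precisely when the factor which is not dualised is a symmetric subalgebra.
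\end{abstract}

\section{Introduction}

If the position coordinates of a space fail to commute, the dual momenta fail to co-commute. Majid's semidualisation \cite{Majidbicross,Majid} extends this correspondence to algebras which also contain rotations. Its infinitesimal version starts with a double cross sum, i.e., a Lie algebra which is the vector space direct sum of two subalgebras $\cg$ and $\cm$. Trading the positions in $\cm$ for the momenta in $\cm^*$ then produces a Lie bialgebra. The best known example underlies the $\kappa$-Poincar\'e algebra \cite{MR}.

Osei and Schroers \cite{OS} studied this construction for the generalised complexification $\cg_\lambda$ of an arbitrary real Lie algebra $\cg$, where $\cm$ is specified by a linear map $F:\cg\to\cg$. Their main result, Theorem~2.2 of \cite{OS}, says that the semidual is co-boundary, with classical $r$-matrix $r=P^a\wedge F(J_a)$. They also show that $\cm$ closes under Lie brackets if and only if $r$ solves the modified classical Yang-Baxter equation. Their proof computes two sets of structure constants and the closure condition in terms of $F$. It then computes two sets of co-commutators and the Yang-Baxter tensor in terms of $r$, and finds that the results agree in pairs.

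The purpose of this paper is to remove the need for these calculations. We show that the quantities being compared are components of a single alternating form. We evaluate this form first for $F=0$. The corresponding complement of $\cg$ is in general not a subalgebra, but the components can be read off from the definition of $\cg_\lambda$. The passage to any other $F$ is the substitution $\xi\mapsto\xi+r\xi$, and the theorem follows by multilinearity.

The ingredients have a history. Closest to our subject is Stachura's work \cite{StachuraDouble} on the Manin triple of a double cross sum, which already relates co-commutators on inhomogeneous $so(p,q)$ to decompositions of $so(p+1,q)$ and $so(p,q+1)$. Our regrouping of a Lie algebra and its dual is the one underlying that Manin triple. It also appears in a remark of Elzinga and Yamashita \cite{EY}, who credit it to their referee. Changing a complement by an antisymmetric tensor is Drinfeld's twisting of Lie quasi-bialgebras \cite{Drinfeld,AKS}, and the use of one cubic element to encode all the structure is familiar from the big bracket formalism reviewed in \cite{KS}. In that language, our observation is that the theorem of \cite{OS} describes a twist of a vanishing co-commutator. We use no results from these theories, and need only the definition of the semidual.

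Parts of the theorem have also been approached in other ways. The closure condition on $F$ is the operator equation of Semenov-Tian-Shansky \cite{STS}. Solutions of such equations were turned into $r$-matrices on semidirect sums by Bai \cite{Bai} for $\lambda=0$, and by Bai, Guo and Ni \cite{BGN} more generally, through direct verification. Majid and Osei \cite{MO} relate two of the three-dimensional semiduals by a twist, which they obtain as a limit of a Hopf algebra construction.

In Sect.~2 we recall the definitions, introduce the alternating form and prove the theorem for every $\cg$ and every $\lambda$. In Sect.~3 we apply the same argument to decide which double cross sums have a co-boundary semidual. Sect.~4 collects the results in a table and compares the two proofs.

\section{The theorem on $r$-matrices for semiduals of complexified Lie algebras}

\subsection{Complements, semiduals and classical $r$-matrices}

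Let $\cg$ be a real Lie algebra with basis $J_1,\ldots,J_n$ and structure constants $f_{ab}{}^c$, and let $\lambda\in\RR$. Repeated indices are summed, and $x\wedge y=x\otimes y-y\otimes x$. The generalised complexification $\cg_\lambda$ has the basis $J_a,Q_a$ and the brackets
\begin{equation}
\label{original}
[J_a,J_b]=f_{ab}{}^cJ_c,\qquad [Q_a,J_b]=f_{ab}{}^cQ_c,\qquad [Q_a,Q_b]=\lambda f_{ab}{}^cJ_c.
\end{equation}
Each vector space complement $\cm$ of $\cg$ in $\cg_\lambda$ is spanned by
\begin{equation}
\label{Qprime}
Q'_a=Q_a+F(J_a)=Q_a+F^b{}_aJ_b
\end{equation}
for a unique linear map $F:\cg\to\cg$. Since $Q'_a$ and $Q_a$ agree modulo $\cg$, we can write
\begin{equation}
\label{primed}
[Q'_a,J_b]=f_{ab}{}^cQ'_c+L_{ab}{}^cJ_c,\qquad [Q'_a,Q'_b]=g_{ab}{}^cQ'_c+h_{ab}{}^cJ_c.
\end{equation}
This defines $L$, $g$ and $h$. We have a double cross sum $\cg_\lambda=\cg\bowtie\cm$ exactly when $h=0$.

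In that case the semidual $\cm^*\lrbicross\cg$, see \cite[Sect.~8.3]{Majid} and \cite[Sect.~2.2]{OS}, is the Lie algebra $\cs$ with basis $J_a,P^a$ and brackets
\begin{equation}
\label{semi}
[J_a,J_b]=f_{ab}{}^cJ_c,\qquad [J_b,P^c]=f_{ab}{}^cP^a,\qquad [P^a,P^b]=0,
\end{equation}
equipped with the co-commutator
\begin{equation}
\label{coco}
\delta(J_b)=L_{ab}{}^c\,J_c\wedge P^a,\qquad \delta(P^c)=g_{ab}{}^c\,P^a\otimes P^b.
\end{equation}
We use \eqref{coco} to define a linear map $\delta$ for {\em every} $F$, and record the failure of $\cm$ to close in the totally antisymmetric tensor
\begin{equation}
\label{Hdef}
H=h_{ab}{}^c\,(P^a\otimes P^b\otimes J_c-P^a\otimes J_c\otimes P^b+J_c\otimes P^a\otimes P^b).
\end{equation}
Writing $\Omega$ for the same expression with $f$ in place of $h$, we see from \eqref{original} that
\begin{equation}
\label{start}
\delta=0\quad\text{and}\quad H=\lambda\Omega\qquad\text{when}\quad F=0.
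\end{equation}
The tensor $\Omega$ is $\cs$-invariant, since the invariant inner product on $\cs$ which pairs $J_a$ with $P^a$ identifies it with the form $\langle[x,y],z\rangle$.

An antisymmetric tensor $r\in\cs\otimes\cs$ is a classical $r$-matrix if
$[[r,r]]=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]$
is invariant. Its co-boundary sends $x\in\cs$ to $\ad_xr=[x\otimes1+1\otimes x,r]$. We view tensors as multilinear forms in $\xi,\eta,\zeta\in\cs^*$, and write $r\xi\in\cs$ for the contraction of $\xi$ with the first factor of $r$. Contraction with the second factor gives $-r\xi$, so the two definitions read, term by term,
\begin{align}
\label{adr}
(\ad_xr)(\xi,\eta)&=-\xi([x,r\eta])+\eta([x,r\xi]),\\
\label{rr}
[[r,r]](\xi,\eta,\zeta)&=\xi([r\eta,r\zeta])+\eta([r\zeta,r\xi])+\zeta([r\xi,r\eta]).
\end{align}

\subsection{One alternating form in two bases}

Let $K^a,P^a$ be the basis of $\cg_\lambda^*$ dual to $J_a,Q_a$. The basis dual to $J_a,Q'_a$ is then $K'^a,P^a$, where
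\begin{equation}
\label{Kprime}
K'^a=K^a-F^a{}_bP^b.
\end{equation}
We regroup the generators according to
\[
\cg_\lambda\oplus\cg_\lambda^*=\cs\oplus\cs^*,\qquad \cs={\rm span}(J_a,P^a),\qquad \cs^*={\rm span}(K^a,Q_a),
\]
regarding $K^a,Q_a$ as the basis dual to $J_a,P^a$. For $\xi\in\cs^*$ we write $\xi'$ for the result of replacing $K^a,Q_a$ by $K'^a,Q'_a$. The vector space $\cg_\lambda\oplus\cg_\lambda^*$ carries the alternating form
\begin{equation}
\label{phi}
\phi(X+\alpha,Y+\beta,Z+\gamma)=\alpha([Y,Z])+\beta([Z,X])+\gamma([X,Y]),
\end{equation}
where $X,Y,Z\in\cg_\lambda$ and $\alpha,\beta,\gamma\in\cg_\lambda^*$. Neither $\phi$ nor the Lie algebra $\cs$ depends on $F$.

\begin{lemma}
\label{dictionary}
For every $F$, all $x,y,z\in\cs$ and all $\xi,\eta,\zeta\in\cs^*$, we have $\phi(x,y,z)=0$ and
\[
\phi(x,y,\xi')=\xi([x,y]),\qquad \phi(x,\xi',\eta')=\delta(x)(\xi,\eta),\qquad \phi(\xi',\eta',\zeta')=H(\xi,\eta,\zeta).
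\]
\end{lemma}
{\bf Proof} \; By \eqref{phi}, the components of $\phi$ in a basis of $\cg_\lambda$ and its dual basis are the structure constants in that basis. Up to permutation of the arguments, the only components which can be non-zero in the primed basis are therefore
\begin{align*}
\phi(J_a,J_b,K'^c)&=f_{ab}{}^c, & \phi(J_b,P^c,Q'_a)&=f_{ab}{}^c,\\
\phi(J_b,K'^c,Q'_a)&=L_{ab}{}^c, & \phi(P^c,Q'_a,Q'_b)&=g_{ab}{}^c,\\
\phi(Q'_a,Q'_b,K'^c)&=h_{ab}{}^c.
\end{align*}
None has all three arguments in $\cs$. The rows with one, two and three primes are the coefficients in \eqref{semi}, \eqref{coco} and \eqref{Hdef}, respectively. \hfill$\Box$

\begin{theorem}[Osei and Schroers]
\label{main}
For every linear map $F:\cg\to\cg$, the tensor $r=P^a\wedge F(J_a)$ satisfies
\begin{equation}
\label{result}
\delta(x)=\ad_xr\quad\forall x\in\cs,\qquad\qquad H=[[r,r]]+\lambda\Omega.
\end{equation}
Hence $\cg_\lambda=\cg\bowtie\cm$ is a double cross sum if and only if $r$ solves the modified classical Yang-Baxter equation $[[r,r]]+\lambda\Omega=0$. In that case the semidual $\cm^*\lrbicross\cg$ is co-boundary, with classical $r$-matrix $r$.
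\end{theorem}
{\bf Proof} \; By \eqref{start}, the case $F=0$ of Lemma~\ref{dictionary} says
\begin{equation}
\label{rules}
\begin{aligned}
\phi(x,y,z)&=0, &\qquad \phi(x,y,\xi)&=\xi([x,y]),\\
\phi(x,\xi,\eta)&=0, &\qquad \phi(\xi,\eta,\zeta)&=\lambda\Omega(\xi,\eta,\zeta).
\end{aligned}
\end{equation}
For the given $F$ we have $rQ_a=F^b{}_aJ_b$ and $rK^a=-F^a{}_bP^b$, so \eqref{Qprime} and \eqref{Kprime} combine into
\begin{equation}
\label{shift}
\xi'=\xi+r\xi.
\end{equation}
Insert this into Lemma~\ref{dictionary} and expand. By \eqref{rules}, only terms with an odd number of arguments in $\cs^*$ survive:
\begin{align}
\label{first}
\delta(x)(\xi,\eta)&=\phi(x,\xi+r\xi,\eta+r\eta)=-\xi([x,r\eta])+\eta([x,r\xi]),\\[1ex]
H(\xi,\eta,\zeta)&=\phi(\xi+r\xi,\eta+r\eta,\zeta+r\zeta)\nonumber\\
\label{second}
&=\lambda\Omega(\xi,\eta,\zeta)+\xi([r\eta,r\zeta])+\eta([r\zeta,r\xi])+\zeta([r\xi,r\eta]).
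\end{align}
By \eqref{adr} and \eqref{rr}, these are the identities \eqref{result}. The remaining claims follow because $\cm$ is a subalgebra exactly when $H=0$, and $\Omega$ is invariant. \hfill$\Box$

The explicit factorisation condition of \cite{OS} was not needed, but it is a component of \eqref{second}. Taking $(\xi,\eta,\zeta)=(Q_a,Q_b,K^c)$ and using $Q_a([X,P^d])=K^d([J_a,X])$ for $X\in\cg$ gives
\[
h_{ab}{}^cJ_c=\lambda[J_a,J_b]-F\big([J_a,F(J_b)]+[F(J_a),J_b]\big)+[F(J_a),F(J_b)].
\]
The vanishing of the right hand side is the condition in Lemma~2.1 of \cite{OS}.

\section{Application to general double cross sums}

Osei and Schroers ask when semidualisation yields $r$-matrices beyond the family $\cg_\lambda$. The proof above leads to an exact criterion for their existence.

Let $\cd$ be a finite-dimensional real Lie algebra and $\cg$ a subalgebra with basis $J_a$. For a complement $\cm$ with basis $Q'_\mu$, the brackets \eqref{primed} are replaced by
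\[
[Q'_\mu,J_b]=A_{\mu b}{}^\nu Q'_\nu+L_{\mu b}{}^cJ_c,\qquad [Q'_\mu,Q'_\nu]=g_{\mu\nu}{}^\rho Q'_\rho+h_{\mu\nu}{}^cJ_c.
\]
The Lie algebra $\cs$ is the semidirect sum of $\cg$ with commuting generators $P^\mu$, and we set
\[
[J_b,P^\nu]=A_{\mu b}{}^\nu P^\mu,\qquad \delta_\cm(J_b)=L_{\mu b}{}^c\,J_c\wedge P^\mu,\qquad \delta_\cm(P^\rho)=g_{\mu\nu}{}^\rho\,P^\mu\otimes P^\nu.
\]
When $\cm$ is a subalgebra, this is Majid's semidual Lie bialgebra. The constants $A$ describe the action of $\cg$ on $\cd/\cg$, so they are unchanged when elements of $\cg$ are added to the $Q'_\mu$. Lemma~\ref{dictionary} and its proof carry over, with $\phi(J_b,P^\nu,Q'_\mu)=A_{\mu b}{}^\nu$ as the second entry of the list.

We call a complement $\cq$ of $\cg$ {\em symmetric} if $[\cq,\cg]\subset\cq$ and $[\cq,\cq]\subset\cg$. These conditions say that its constants $L$ and $g$ vanish, i.e., that $\delta_\cq=0$.

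\begin{theorem}
\label{general}
The semidual $\cm^*\lrbicross\cg$ of a double cross sum $\cd=\cg\bowtie\cm$ is co-boundary if and only if $\cg$ has a symmetric complement in $\cd$. More precisely, its co-commutator is the co-boundary of $r=F^b{}_\mu P^\mu\wedge J_b$ if and only if the vectors $Q_\mu=Q'_\mu-F^b{}_\mu J_b$ span a symmetric complement.
\end{theorem}
{\bf Proof} \; Let $\cq$ be the span of the $Q_\mu$. The relation \eqref{shift} holds as before. In the expansion \eqref{first} we now keep the term $\phi(x,\xi,\eta)=\delta_\cq(x)(\xi,\eta)$, and obtain
\[
\delta_\cm(x)=\delta_\cq(x)+\ad_xr.
\]
This proves the second statement. For the first, it remains to show that if $\delta_\cm$ is the co-boundary of some $\tilde r\in\cs\wedge\cs$, then it is the co-boundary of a tensor of the stated form. Give $J_a$ degree zero and $P^\mu$ degree one. The bracket of $\cs$ preserves the total degree and $\delta_\cm$ raises it by one. Thus $\delta_\cm$ is also the co-boundary of the degree one part of $\tilde r$, which is a linear combination of the $P^\mu\wedge J_b$. \hfill$\Box$

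For example, take the Iwasawa decomposition $\cd=\mathfrak{k}\bowtie(\mathfrak{a}\oplus\mathfrak{n})$ of any real semisimple Lie algebra. The Cartan decomposition provides a symmetric complement of $\mathfrak{k}$, so the semidual is co-boundary. This was shown in \cite{EY} when $\cd$ is simple and $\mathfrak{k}$ has non-zero centre. We note that a related criterion, phrased in terms of invariant complements in the Drinfeld double, is known for general Lie bialgebras, see \cite{AM}. Theorem~\ref{general} refers only to the original Lie algebra $\cd$.

\section{Summary and Discussion}

The proof of Theorem~\ref{main} is displayed in Table~\ref{summary}. Each row is one block of the form $\phi$. Lemma~\ref{dictionary} identifies the second column with the third, the fourth is the definition of $\cg_\lambda$, and the substitution $\xi'=\xi+r\xi$ gives the fifth.

\begin{table}[ht]
\centering
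\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
Block & in $\cg_\lambda$ & in $\cs$ & $F=0$ & general $F$\\
\hline
$\phi(x,y,\xi')$ & $f$ & commutator & $[x,y]$ & $[x,y]$\\
$\phi(x,\xi',\eta')$ & $L$, $g$ & co-commutator & $0$ & $\ad_xr$\\
$\phi(\xi',\eta',\zeta')$ & $h$ & $H$ & $\lambda\Omega$ & $[[r,r]]+\lambda\Omega$\\
\hline
\end{tabular}
\caption{The blocks of the alternating form and their interpretations}
\label{summary}
\end{table}

This one substitution replaces the three pairs of calculations in \cite{OS}. The proof never expresses $L$, $g$ or the closure condition in terms of $F$, and never expands $\ad_xr$ or $[[r,r]]$ in structure constants. It also needs no ansatz for $r$: the two halves of $P^a\wedge F(J_a)$ are the change of basis \eqref{Qprime} and the induced change of dual basis \eqref{Kprime}.

For $\cg=so(3)$ or $so(2,1)$, Theorem~\ref{main} translates between decompositions of the isometry Lie algebras of 3d gravity and mixed $r$-matrices for the Euclidean or Poincar\'e Lie algebra. Listing these explicitly is a separate problem, treated in \cite{Stachura,OS}, which we have not revisited. We have also assumed, as in \cite{OS}, that the original Lie algebra has trivial co-commutator. A non-trivial one would add to $\phi$ a term with two arguments in the dual space, and it would be worth finding the analogue of Theorem~\ref{general} in that setting.

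\end{document}
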